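# The complete direct term in diffractive parton distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the direct (inhomogeneous) term in the evolution of diffractive parton distribution functions (DPDFs) at order $\alpha_s^2$, for arbitrary $x_{\mathbb P}$ and including all twist-two generalized parton distributions (GPDs). The existing gluon kernels hold only at small $x_{\mathbb P}$ and vanish as $(1-z)^2$. We find an additional term that is flat in $z$ and survives in the forward direction. Quark exchange generates the gluon shape $1+(1-z)^2$. We also obtain the hard Pomeron and Reggeon kernels and their interference, which makes the quark and antiquark densities differ. The results are compared with earlier calculations and with the forms used in HERA fits.

## 1 Introduction

Diffractive deep inelastic scattering factorizes into partonic cross sections and DPDFs [1, 2]. These densities are needed to predict any hard diffractive process in $ep$ collisions, and they are usually taken from fits.

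Taheri Monfared, Khorramian and Atashbar Tehrani (TKT) [3] fitted the H1 and ZEUS data at next-to-leading order with a new form for the Pomeron quark density. Like H1 [4], they made three assumptions:

- The Pomeron gluon density is flat in the momentum fraction $z$, apart from a cutoff near $z=1$.
- The Reggeon has the parton densities of the pion and does not interfere with the Pomeron.
- All light quark and antiquark densities in the Pomeron are equal.

Later work added data and higher twists [5, 6] and studied how a future collider could determine the Reggeon [7]. The shapes remain empirical.

One part of a DPDF can be calculated, namely the part in which the exchange emits a single hard parton. Martin, Ryskin and Watt (MRW) [8] included it as an inhomogeneous term in the evolution, using the two-gluon kernels of Wüsthoff [9] and adding sea-quark exchange. They found it to be important at HERA. The two-gluon kernels also follow from the dipole picture [10–12], where Hatta, Xiao and Yuan expressed them through the gluon GPD [13]. All these calculations use the high-energy limit.

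At finite $x_{\mathbb P}$, the quark amplitude is contained in results for exclusive dijets. These were obtained for unpolarized GPDs in [14, 15] and extended to helicity GPDs in [16]; see also [17]. The gluon operator does not enter that process at lowest order. To our knowledge its amplitude has not been calculated beyond the high-energy limit, although gluons dominate the fitted DPDFs.

Here we calculate both amplitudes completely at leading order. The main result is Eqs. (4.12)–(4.15). It replaces each of the three assumptions above by a calculation for the hard part of the DPDFs. We perform no new fit, and the soft input must still come from data.

Section 2 defines the direct term, and Section 3 describes the exchanged partons. The calculation is in Section 4. Section 5 compares it with earlier work and derives the Pomeron and Reggeon kernels. Section 6 concludes.

## 2 Theoretical framework

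### 2.1 Diffractive parton distributions

For any vector we write $r^\pm=(r^0\pm r^3)/\sqrt2$ and $r_\sigma=r^1+i\sigma r^2$ with $\sigma=\pm$. Upper signs thus label light-cone components and lower signs transverse ones. The proton loses plus momentum $P=x_{\mathbb P}p^+$, and the measured parton carries $zP$. We set $\bar z=1-z$ and $\xi=x_{\mathbb P}/(2-x_{\mathbb P})$.

The densities in $zx_{\mathbb P}$, differential in $x_{\mathbb P}$ and $t$, are [2, 10]

$$
\begin{aligned}
f_q^D&=\frac1{16\pi^2}\int\frac{dy^-}{4\pi}e^{-izPy^-}\,\overline{\sum}\sum_X\langle p|\bar\psi_W(y^-)|p'X\rangle\gamma^+\langle p'X|\psi_W(0)|p\rangle ,\\
f_g^D&=\frac1{16\pi^2}\int\frac{dy^-}{2\pi zP}e^{-izPy^-}\,\overline{\sum}\sum_X\langle p|G_W^{+i}(y^-)|p'X\rangle\langle p'X|G_W^{+i}(0)|p\rangle .
\end{aligned}\tag{2.1}
$$

Here $\overline\sum$ averages over the initial proton spin and sums over the final one. The subscript $W$ denotes a future-pointing Wilson line. Equivalently, the fields are transformed to the gauge $A^+=0$, so that $G_W^{+i}=\partial^+A_W^i$.

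### 2.2 The direct term

Let $X$ be one massless parton, with $k^+=\bar zP$ and transverse momentum of size $k$. We require $k^2\gg|t|,\Lambda^2$, where $\Lambda$ is the largest soft scale of the target, including its saturation momentum. The measured parton then has virtuality

$$\mu^2=2Pk^-=k^2/\bar z .$$

The direct term $S_i$ is the contribution of these states to $f_i^D$ per unit $\ln\mu^2$. It enters the evolution equation of [8] as

$$\frac{\partial f_i^D}{\partial\ln\mu^2}=\frac{\alpha_s}{2\pi}\sum_jP_{ij}\otimes f_j^D+S_i .\tag{2.2}$$

This equation refers to densities cut in virtuality. Since $S_i\propto1/\mu^2$ up to logarithms, it does not conflict with the homogeneous evolution of the $\overline{\rm MS}$ densities. The corresponding transverse momentum distribution is $S_i/\pi k^2$.

For chirality $h=\pm$, let $\chi_h$ be the good component of the quark field and $\zeta_h$ the bad one. We choose axis 1 along $\mathbf k$ and define amplitudes by

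$$\langle p'\bar q_h|\chi_{W,h'}|p\rangle=R^q_{h'h}\,\chi^{(0)},\qquad\langle p'g|A_{W,\sigma}|p\rangle=\sum_\tau R^g_{\sigma\tau}\,\epsilon_\tau .$$

The free antiquark wave obeys $\sqrt2|\chi^{(0)}|^2=2k^+$, and $\epsilon$ is the gluon polarization. The $y^-$ integral in (2.1) fixes $k^+$ and leaves

$$f_q^D=\frac{N_c}{32\pi^2}\int\frac{d^2k}{(2\pi)^3}\overline\sum\sum_{h,h'}|R^q_{h'h}|^2,\qquad f_g^D=\frac{N_c^2-1}{32\pi^2}\,\frac z{\bar z}\int\frac{d^2k}{(2\pi)^3}\overline\sum\sum_{\sigma,\tau}|R^g_{\sigma\tau}|^2 .\tag{2.3}$$

It is convenient to write

$$R^q=\frac{g_s^2}{N_c\,\mu^2}M^q,\qquad R^g=\frac{g_s^2}{(N_c^2-1)\,z\mu^2}M^g .\tag{2.4}$$

## 3 Parton content of the exchange

### 3.1 Parametrization

At leading power in $1/k$ the proton supplies two collinear, physically polarized partons in a colour singlet. Their transverse momenta, and any further partons, cost powers of $\Lambda/k$ or $\sqrt{-t}/k$. Let the two partons carry $uP$ and $\bar uP$, with $\bar u=1-u$. Summed over colour, their matrix elements are

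$$
\begin{aligned}
\langle p'|G^+_\sigma(y_1^-)G^+_\tau(y_2^-)|p\rangle&=\frac{P^2}{2\xi}\int du\,e^{-iP(uy_1^-+\bar uy_2^-)}F^g_{\sigma\tau},\\
\langle p'|\sqrt2\,\chi_h^\dagger(y_1^-)\chi_{h'}(y_2^-)|p\rangle&=P\int du\,e^{-iP(uy_1^-+\bar uy_2^-)}F^q_{hh'} .
\end{aligned}\tag{3.1}
$$

These are the usual GPDs [18] at $x=\xi(1-2u)$. The unpolarized and helicity distributions are given by

$$F^g_{\sigma,-\sigma}=F^g+\sigma\tilde F^g,\qquad F^q_{hh}=F^q+h\tilde F^q ,$$

with forward limits $F^g\to xg(x)$ and $F^q\to q(x)$. The remaining components, $F^g_{\sigma\sigma}$ and $F^q_{h,-h}$, are the transversity GPDs.

Under $u\leftrightarrow\bar u$, Bose symmetry makes $F^g$ and $F^g_{\sigma\sigma}$ even and $\tilde F^g$ odd. Antiquark GPDs are defined by charge conjugation, in particular $F^{\bar q}(u)=-F^q(\bar u)$ and $\tilde F^{\bar q}(u)=\tilde F^q(\bar u)$.

### 3.2 Form factors

Each GPD will enter through its Cauchy transform,

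$$\mathcal G(w)=\frac1{2\xi}\int\frac{du\,F^g}{u-w-i0},\qquad\mathcal Q(w)=\int\frac{du\,F^q}{u-w-i0}.\tag{3.2}$$

In the same way, $\tilde F^g$ defines $\tilde{\mathcal G}$, $F^g_{\sigma\sigma}$ defines $\mathcal T_\sigma$, $\tilde F^q$ defines $\tilde{\mathcal Q}$, and $F^q_{h,-h}$ defines $\mathcal Q^T_h$. For any such transform $\mathcal C$ we put

$$\Delta\mathcal C=\frac{\mathcal C(\bar z)-\mathcal C(0)}{\bar z}.$$

We also need

$$\mathcal H=\sum_{q,\bar q}\mathcal Q(0),\qquad\tilde{\mathcal H}=\sum_{q,\bar q}\tilde{\mathcal Q}(0),\qquad\Theta_\sigma=\mathcal T'_\sigma(0)+2\mathcal T_\sigma(0).\tag{3.3}$$

Thus $\mathcal H$ and $\tilde{\mathcal H}$ are the leading-order Compton form factors with all quark charges set to one.

We assume that the quark GPDs, and the first derivatives of the gluon GPDs, are Hölder continuous in $u$. All the form factors are then finite and continuous. The examples of Section 5 have this property.

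From here on, $u$ and $\bar u$ in denominators mean $u-i0$ and $\bar u-i0$, and

$$v=\bar z-u+i0 .$$

For $0<z<1$ these three poles are distinct, so the contour is not pinched. For a gluon GPD $F$ with parity $\varepsilon$ under $u\leftrightarrow\bar u$, define

$$\langle\phi\rangle=\frac1{2\xi}\int du\,\frac{F\,\phi}{u\bar u}.$$

The partial fractions

$$\frac1{u\bar u}=\frac1u+\frac1{\bar u},\qquad\frac z{u\bar uv}=\frac z{\bar zu}-\frac1{\bar u}+\frac1{\bar zv}$$

give

$$\langle1\rangle=(1+\varepsilon)\,\mathcal C(0),\qquad\Big\langle\frac1u\Big\rangle=\mathcal C'(0)+\langle1\rangle,\qquad\Big\langle\frac zv\Big\rangle=-\Delta\mathcal C-\langle1\rangle .\tag{3.4}$$

## 4 QCD calculation

### 4.1 Detailed procedure

We generate the tree amplitudes by solving the field equations. The exchanged partons form a background, consisting of a transverse field $A^i(y^-)$ and good quark components $\Psi_h(y^-)$. The outgoing parton is a fluctuation, with gluon field $V^\mu$ and quark fields $\chi_h,\zeta_h$. We keep the terms linear in the fluctuation and bilinear in the background, and then insert (3.1).

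Three facts simplify the problem.

- The background does not depend on $y^+$ or $\mathbf y$. Every fluctuation therefore carries the same factor $e^{i(k^-y^+-\mathbf k\cdot\mathbf y)}$.
- Since $k^->0$, the Feynman boundary condition requires the scattered wave to vanish as $y^-\to+\infty$. The background potential is fixed at the same end, $A^i=-\int_{y^-}^\infty G^{+i}$.
- A term in which the two background fields first combine into an octet vanishes in the singlet projection. This removes $[A^1,A^2]$ and the induced potential $A^-$. The only background field strength left is $G^{+i}$.

We take $D_\mu=\partial_\mu+ig_sA_\mu$ and, following [10], use the gauge $V^-=0$ for the fluctuation. On the fluctuation, $\partial^-\to ik^-$ and the transverse derivative becomes $D_\sigma\to-i\pi_\sigma$, where $\boldsymbol\pi=\mathbf k+g_s\mathbf A$.

The Dirac equation and the linearized Yang–Mills equation are

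$$
\begin{gathered}
\sqrt2D^-\chi_h+D_{-h}\zeta_h=0,\qquad\sqrt2D^+\zeta_h+D_h\chi_h=0,\\
D^2V^\mu-D^\mu(D\cdot V)+2ig_s[G^{\mu\nu},V_\nu]=g_s\,\delta j^\mu .
\end{gathered}\tag{4.1}
$$

In the first line the fields are background plus fluctuation, and we linearize. The quark current has components $j^-=\sqrt2\sum_h\zeta_h^\dagger T\zeta_h$ and $j_\sigma=2(\chi_\sigma^\dagger T\zeta_\sigma+\zeta^\dagger_{-\sigma}T\chi_{-\sigma})$, summed over flavours.

The background has no bad component, so $\delta j^-=0$. The minus component of the Yang–Mills equation then gives $D\cdot V=0$. The commutator drops out of the transverse components because $V^-=0$. We are left with two constraints,

$$\chi_h=\frac{\pi_{-h}}{\sqrt2k^-}\zeta_h,\qquad V^+=\frac{\boldsymbol\pi\cdot\mathbf V}{k^-},\tag{4.2}$$

and three first-order equations,

$$
\begin{aligned}
-i\partial^+\zeta_h&=\frac{\boldsymbol\pi^2}{2k^-}\zeta_h+\frac{g_s}{\sqrt2}V_h\Psi_h,\\
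-i\partial^+\bar\zeta_h&=k^+\bar\zeta_h-\frac{g_s}{\sqrt2}\Psi_h^\dagger V_{-h},\\
-i\partial^+V^c_\sigma&=\frac{(\boldsymbol\pi^2V_\sigma)^c}{2k^-}-\frac{g_s}{k^-}\big(\Psi_\sigma^\dagger T^c\zeta_\sigma+\bar\zeta_{-\sigma}T^c\Psi_{-\sigma}\big).
\end{aligned}\tag{4.3}
$$

Here $\bar\zeta$ is the fluctuation of $\zeta^\dagger$, which is needed only in a quark background.

Each equation has the form $-i\partial^+\phi=k^+\phi+J$. If $J\propto e^{i(k^+-uP)y^-}$, the solution with our boundary condition is

$$\phi=-\frac J{P(u-i0)} .\tag{4.4}$$

After both partons have been absorbed, the denominator is simply $P$.

Finally, the Wilson line removes $V^+$ by a gauge transformation:

$$A_W^\mu=V^\mu-D^\mu\omega,\qquad\chi_W=\chi+ig_s\omega\Psi,\qquad\omega=\frac{V^+}{iP(\ell+i0)} .\tag{4.5}$$

Here $\ell P$ is the plus momentum of the wave $V^+$. It equals $(\bar z-u)P$ after absorbing the parton $u$, and $-zP$ after absorbing both.

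### 4.2 Gluon exchange contribution

Without background quarks, $\zeta_h$ and $V_\sigma$ obey the same equation. Both are the free wave multiplied by $\varphi=1+\varphi_1+\varphi_2$.

Let $a_\sigma$ and $a'_\sigma$ be the modes of $g_sA_\sigma/k$ with momenta $uP$ and $\bar uP$. We have

$$\frac{\boldsymbol\pi^2}{2k^-}=\bar zP\,(1+a_++a_-+\mathbf a^2).$$

Applying (4.4) twice gives

$$\varphi_1=-\frac{\bar z}u(a_++a_-),\qquad\varphi_2=-\frac{\bar z}2(a'_+a_-+a'_-a_+)+\frac{\bar z^2}u(a'_++a'_-)(a_++a_-).\tag{4.6}$$

For the quark operator, (4.2) gives $\chi_h\propto(1+a_{-h})\varphi$. For the gluon operator, (4.2) and (4.5) give

$$A_{W,\sigma}=\sum_\tau\Big[\delta_{\sigma\tau}-(1+a_\sigma)\frac{\bar z}{\ell+i0}(1+a_{-\tau})\Big]\varphi\,\epsilon_\tau .$$

In these two expressions $a$ stands for the whole background. Their second-order parts are

$$
\begin{aligned}
R^q_{hh}&=\varphi_2+a'_{-h}\varphi_1,\\
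R^g_{\sigma\tau}&=\Big(\delta_{\sigma\tau}+\frac{\bar z}z\Big)\varphi_2+\frac{\bar z}z\,a'_{-\tau}\varphi_1-\frac{\bar z}v\,a'_\sigma(\varphi_1+a_{-\tau}).
\end{aligned}\tag{4.7}
$$

Inserting (4.6) and using $\bar z/(uv)=1/u+1/v$ gives the coefficients in Table 1.

| | $a'_+a_-$ | $a'_-a_+$ | $a'_+a_+$ | $a'_-a_-$ |
|---|---|---|---|---|
| $R^q_{++}/\bar z$ | $\frac{\bar z}u-\frac12$ | $-\frac zu-\frac12$ | $\frac{\bar z}u$ | $-\frac zu$ |
| $zR^g_{++}/\bar z$ | $\frac1u-\frac12$ | $-\frac12$ | $\frac1u+\frac zv$ | $0$ |
| $zR^g_{+-}/\bar z$ | $\frac{z^2}u+\frac zv-\frac{\bar z}2$ | $\frac{\bar z^2}u-\frac{\bar z}2$ | $\frac{z^2}u$ | $\frac{\bar z^2}u$ |

*Table 1: Coefficients for two-gluon exchange. The other amplitudes follow by reversing all lower signs.*

Since $G^{+i}=\partial^+A^i$, Eq. (3.1) amounts to the replacement

$$a'_\rho a_\lambda\;\to\;-\frac{g_s^2}{k^2}\,\frac{C_R}{N_c^2-1}\,\frac1{2\xi}\int\frac{du}{u\bar u}F^g_{\lambda\rho},\tag{4.8}$$

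where $C_R=C_F$ for an outgoing antiquark and $C_R=C_A$ for an outgoing gluon. The four columns of Table 1 therefore multiply $F^g-\tilde F^g$, $F^g+\tilde F^g$, $F^g_{++}$ and $F^g_{--}$. Each integral is one of those in (3.4).

For example, the $F^g$ part of $M^g_{+-}$ is

$$-C_A\Big\langle\frac{z^2+\bar z^2}u+\frac zv-\bar z\Big\rangle=C_A\big[2\bar z(1+2z)\mathcal G(0)-(z^2+\bar z^2)\mathcal G'(0)+\Delta\mathcal G\big],$$

where we used $1+\bar z-z^2-\bar z^2=\bar z(1+2z)$.

### 4.3 Quark exchange contribution

Now $\boldsymbol\pi=\mathbf k$. The field $\Psi^\dagger$ carries $u$ and the field $\Psi$ carries $\bar u$.

**Outgoing antiquark.** Starting from the free wave $\zeta_h^{(0)}$, Eqs. (4.3) and (4.4) give

$$V_h^c=\frac{2g_s}{\mu^2u}\Psi_h^\dagger T^c\zeta^{(0)}_h,\qquad\zeta_h^{(2)}=-\frac{g_s}{\sqrt2P}T^c\Psi_hV^c_h .$$

This intermediate gluon has $V^+=kV_h/2k^-$, so it also couples to the Wilson line. The two contributions to $\chi_{W,h'}$ add up to

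$$\frac{\sqrt2g_s^2}{P\mu^2}\Big(\frac1{uv}-\frac{\delta_{hh'}}u\Big)T^c\Psi_{h'}\Psi_h^\dagger T^c\chi^{(0)} .$$

Anticommuting the fields and using (3.1), we replace $\sqrt2\,T^c\Psi_{h'}\Psi_h^\dagger T^c$ by $-(C_F/N_c)P\int du\,F^q_{hh'}$. The result is

$$M^q_{h'h}=C_F\int du\,F^q_{hh'}\Big(\frac{\delta_{hh'}}u-\frac1{uv}\Big).\tag{4.9}$$

The first term gives the Cauchy transform at $w=0$, and the second gives its difference quotient $\Delta$.

**Outgoing gluon.** Starting from $V^d_\tau=\epsilon^d_\tau$, the first step gives

$$\zeta_h=-\frac{g_s}{\sqrt2P\bar u}T^d\Psi_h\,\epsilon_h^d,\qquad\bar\zeta_h=\frac{g_s}{\sqrt2Pu}\Psi_h^\dagger T^d\epsilon^d_{-h}.$$

We insert these into the last line of (4.3). The colour factor is ${\rm tr}(T^cT^d)/N_c=\delta^{cd}/2N_c$, and we find

$$V_\tau^{(2)}=\frac{g_s^2}{2N_c\mu^2}\sum_{\rm flavours}\int du\Big(\frac{F^q_{-\tau,-\tau}}u-\frac{F^q_{\tau\tau}}{\bar u}\Big)\epsilon_\tau=\frac{g_s^2}{2N_c\mu^2}(\mathcal H-\tau\tilde{\mathcal H})\,\epsilon_\tau .\tag{4.10}$$

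Equation (4.5) with $\ell=-z$ multiplies this by the matrix $\delta_{\sigma\tau}+\bar z/z$. Hence

$$M^g_{\sigma\tau}=C_F\,(z\,\delta_{\sigma\tau}+\bar z)\,(\mathcal H-\tau\tilde{\mathcal H}).\tag{4.11}$$

### 4.4 Total quark and gluon terms

Adding the two exchanges gives all helicity amplitudes:

$$
\begin{aligned}
M^q_{hh}&=B_q+h\tilde B_q-\tfrac12(\bar z\,\Theta_h-z\,\Theta_{-h}),\qquad M^q_{-h,h}=C_F\,\Delta\mathcal Q_h^T,\\
M^g_{\sigma\sigma}&=B_0+\sigma\tilde B_0+C_A\big[\Delta\mathcal T_\sigma-\mathcal T'_\sigma(0)\big],\\
M^g_{\sigma,-\sigma}&=B_2+\sigma\tilde B_2-C_A(z^2\Theta_\sigma+\bar z^2\Theta_{-\sigma}),
\end{aligned}\tag{4.12}
$$

where

$$
\begin{aligned}
B_q&=2z\,\mathcal G(0)-\tfrac12(1-2z)\mathcal G'(0)+C_F[\mathcal Q(0)+\Delta\mathcal Q],\\
\tilde B_q&=\tfrac12\tilde{\mathcal G}'(0)+C_F[\tilde{\mathcal Q}(0)+\Delta\tilde{\mathcal Q}],\\
B_0&=C_F\mathcal H-C_A\mathcal G'(0),\\
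\tilde B_0&=C_A\tilde{\mathcal G}'(0)-C_F\tilde{\mathcal H},\\
B_2&=C_A\big[2\bar z(1+2z)\mathcal G(0)-(z^2+\bar z^2)\mathcal G'(0)+\Delta\mathcal G\big]+C_F\bar z\,\mathcal H,\\
\tilde B_2&=-C_A\big[(1-2z)\tilde{\mathcal G}'(0)+\Delta\tilde{\mathcal G}\big]+C_F\bar z\,\tilde{\mathcal H}.
\end{aligned}\tag{4.13}
$$

Our transverse axes turn with the azimuth $\phi$ of $\mathbf k$. Under this rotation $F^g_{\sigma\sigma}$ acquires a phase $e^{-2i\sigma\phi}$, so it does not interfere with the other GPDs after the $\phi$ integral. The sums over $h$ and $\sigma$ remove the interference between $B$ and $\tilde B$.

With $d^2k\to\pi\bar z\,d\mu^2$, Eqs. (2.3) and (2.4) become

$$\boxed{S_q=\frac{\alpha_s^2\,\bar z}{8\pi^2N_c\,\mu^2}\,\overline\sum\Big\{|B_q|^2+|\tilde B_q|^2+\frac{z^2+\bar z^2}8\sum_\sigma|\Theta_\sigma|^2+\frac{C_F^2}2\sum_h|\Delta\mathcal Q^T_h|^2\Big\}}\tag{4.14}$$

$$\boxed{\begin{aligned}zS_g=\frac{\alpha_s^2}{8\pi^2(N_c^2-1)\mu^2}\,\overline\sum\Big\{&|B_0|^2+|\tilde B_0|^2+|B_2|^2+|\tilde B_2|^2\\&+\frac{C_A^2}2\sum_\sigma\Big[|\Delta\mathcal T_\sigma-\mathcal T'_\sigma(0)|^2+(z^4+\bar z^4)|\Theta_\sigma|^2\Big]\Big\}\end{aligned}}\tag{4.15}$$

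The antiquark term follows from (4.14) with the antiquark GPDs. No small-$x_{\mathbb P}$ approximation and no model of the GPDs has been used.

## 5 Discussion of results

### 5.1 Comparison with earlier calculations

**High-energy limit.** Keep only a constant gluon GPD, $F^g=H_g$, and let $2\xi\simeq x_{\mathbb P}\to0$. Then $\mathcal G(w)=i\pi H_g/x_{\mathbb P}$, and

$$zx_{\mathbb P}^2S_q=\frac{\alpha_s^2H_g^2}{2N_c\mu^2}\,z^3\bar z,\qquad zx_{\mathbb P}^2S_g=\frac{\alpha_s^2H_g^2}{2\mu^2}\,\frac{N_c^2}{N_c^2-1}\,(1+2z)^2\bar z^2 .\tag{5.1}$$

These are the two-gluon kernels of [8, 9]. Divided by $\pi k^2$, they reproduce Eq. (11) of [13], including its normalization.

**Exclusive dijets.** Take Eq. (32) of Braun and Ivanov [14] in the limit where the quark jet carries all the photon momentum. Their $\beta$ is our $z$, and their integrals become

$$I_T^g=2\xi\big[(1-2z)\mathcal G'(0)-4z\mathcal G(0)\big],\qquad I_T^{q_2}=2\xi\big[\mathcal Q(0)+\Delta\mathcal Q\big].$$

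The combination in their cross section is therefore $I_T^g-2C_FI_T^{q_2}=-4\xi B_q$. This checks the pole prescriptions, the Wilson-line term, and the relative sign and size of the two exchanges at finite $x_{\mathbb P}$.

**Sea-quark exchange.** MRW give $z\bar z$ and $\bar z^2$ for the quark and gluon kernels of the sea-quark Pomeron. Their interference kernels are $z^2\bar z$ and $(1+2z)\bar z^2$. All four shapes follow from (4.13) if $\mathcal G'(0)$, $\Delta\mathcal G$, $\Delta\mathcal Q$ and $B_0$ are deleted.

Neither $\Delta\mathcal Q$ nor the quark part of $B_0$ is suppressed at small $x_{\mathbb P}$, so here our result differs from theirs. The term $\Delta\mathcal Q$ is confirmed by the dijet comparison. The quark part of $B_0$ is required by (4.11), where both gluon helicity amplitudes come from the same Compton form factor.

### 5.2 Behaviour at large $z$

The amplitudes $B_0$ and $\tilde B_0$ do not depend on $z$. Since (4.15) is a sum of squares, for every $z$

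$$zS_g\;\ge\;\frac{\alpha_s^2}{8\pi^2(N_c^2-1)\mu^2}\,\overline\sum\big(|B_0|^2+|\tilde B_0|^2\big).\tag{5.2}$$

As $z\to1$, the gluon difference quotients tend to derivatives, and $B_2$ and $\tilde B_2$ vanish. Hence

$$\lim_{z\to1}zS_g=\frac{\alpha_s^2}{8\pi^2(N_c^2-1)\mu^2}\,\overline\sum\Big(|B_0|^2+|\tilde B_0|^2+\frac{C_A^2}2\sum_\sigma|\Theta_\sigma|^2\Big).\tag{5.3}$$

The behaviour $\bar z^2$ in (5.1) is therefore special to a constant gluon GPD. A nonzero endpoint value was found in the eikonal calculation of [10] at nonzero transverse momentum transfer. The term $B_0$ has a different origin and survives in the forward direction.

Equation (5.3) is a limit of the coefficient of $1/\mu^2$. At fixed $\mu$ the calculation applies only while $\bar z\mu^2$ is hard.

Perturbative QCD thus generates a gluon component that is flat up to a narrow endpoint region, the form adopted empirically in [3] and in Fit B of [4]. This does not show that the fitted flat gluon is itself perturbative.

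### 5.3 Pomeron kernels

For an illustration we take small $x_{\mathbb P}$, keep the unpolarized GPDs without spin flip, and consider a Regge pole of spin $j$. We use the Shuvaev form [19],

$$F(u)=\frac{\Gamma(2j+2)}{\Gamma(j+1)^2}\int_0^1ds\,[s(1-s)]^j\,\Phi\big(2\xi(s-u)\big).\tag{5.4}$$

The forward distribution $\Phi(x)$ is proportional to $|x|^{1-j}$ for gluons and to ${\rm sgn}(x)|x|^{-j}$ for $C$-even quarks, with $0<j<2$. For $C$-odd quarks it is proportional to $|x|^{-j}$, with $0<j<1$. Equation (5.4) is a model for the skewness dependence; the results of Section 4 do not rely on it.

The Cauchy transforms follow from

$$\int_{-\infty}^\infty\frac{dx\,|x|^{1-j}}{Y-x-i0}=\eta_j\,(Y-i0)^{1-j},\qquad\eta_j=\pi\Big(i-\cot\frac{\pi j}2\Big),$$

and from its derivative in $Y$. We obtain $\mathcal G(w)=\mathcal G_0U(w)$ and $\mathcal Q(w)=\mathcal Q_0W(w)$, with

$$
\begin{aligned}
U(w)&=(j+1)(j+2)\int_0^1ds\,[s(1-s)]^j(s-w-i0)^{1-j},\\
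W(w)&=(j+1)\int_0^1ds\,[s(1-s)]^j(s-w-i0)^{-j},\\
\mathcal G_0&=\eta_jR_j\,g(x_{\mathbb P}),\qquad\mathcal Q_0=(j+2)\,\eta_jR_j\,q(x_{\mathbb P}),\qquad R_j=\frac{\Gamma(2j+2)}{\Gamma(j+1)\Gamma(j+3)} .
\end{aligned}\tag{5.5}
$$

Here $g$ and $q$ are the contributions of the pole to the proton densities, multiplied by its form factor in $t$. For $C$-odd exchange, $\eta_j$ is replaced by $\eta_{j+1}$.

The integrals give $U(0)=W(0)=1$, $U(1)=-e^{i\pi j}$ and $U'(0)=\kappa$, where $\kappa=(j-1)(j+2)$. With $\Sigma=\sum_{q,\bar q}q$, Eq. (4.13) becomes

$$
\begin{aligned}
B_q&=\mathcal G_0\Big[2z-\frac\kappa2(1-2z)\Big]+C_F\mathcal Q_0\,\frac{W(\bar z)-z}{\bar z},\\
B_0&=(j+2)\,\eta_jR_j\,\big[C_F\Sigma-(j-1)C_Ag\big],\\
B_2&=C_A\mathcal G_0\Big[2\bar z(1+2z)-\kappa(z^2+\bar z^2)+\frac{U(\bar z)-1}{\bar z}\Big]+C_F\bar z\,\mathcal H .
\end{aligned}\tag{5.6}
$$

The shapes in $z$ depend on the intercept. For $j>1$, quark and gluon exchange enter $B_0$ with opposite signs, and for $N_c=3$ they cancel when $\Sigma/g=9(j-1)/4$.

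Table 2 shows the size of the new terms for gluon exchange alone. Its first row uses the intercept fitted by TKT. In the small-$z$ gluon kernel the change is 30–50%.

| $j$ | Gluon at $z\to0$: $\frac14\big(\kappa^2+\lvert1-\kappa-e^{i\pi j}\rvert^2\big)$ | Flat gluon term: $\frac14\kappa^2$ | Quark at $z\to1$: $(1+\frac\kappa4)^2$ |
|---|---|---|---|
| 1.108 | 0.70 | 0.03 | 1.17 |
| 1.2 | 0.53 | 0.10 | 1.35 |
| 1.3 | 0.50 | 0.25 | 1.56 |

*Table 2: Ratios to the kernels (5.1), normalized with the same $|\mathcal G_0|$. Both gluon columns are relative to the value of (5.1) at $z=0$.*

At $j=1$ the functions are elementary:

$$U=1,\qquad W(w)=1-2w+2w(1-w)\Big[\ln\frac{1-w}w+i\pi\Big].$$

For $N_c=3$ this gives

$$
\begin{aligned}
S_q&=\frac{\alpha_s^2\,\bar z}{6\mu^2}\,\Big|zg+2q\Big[2z\Big(\ln\frac z{\bar z}+i\pi\Big)-1\Big]\Big|^2,\\
zS_g&=\frac{\alpha_s^2}{16\mu^2}\Big\{4\Sigma^2+\bar z^2\big[3(1+2z)g+2\Sigma\big]^2\Big\}.
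\end{aligned}\tag{5.7}
$$

### 5.4 Reggeon contribution and interference

The part of (4.15) that is quadratic in the quark GPDs is

$$zS_g\big|_{q\bar q}=\frac{\alpha_s^2C_F}{16\pi^2N_c\,\mu^2}\,\big[1+(1-z)^2\big]\,\overline\sum\big(|\mathcal H|^2+|\tilde{\mathcal H}|^2\big).\tag{5.8}$$

This holds for any GPDs and any $x_{\mathbb P}$. A Reggeon coupled through a quark pair therefore has a parameter-free hard gluon shape, which falls by only a factor of two between $z=0$ and $z=1$. It differs from a pion gluon density, which vanishes at $z=1$. Its normalization is fixed by the singlet Compton form factors.

With a Pomeron and a Reggeon, each amplitude is a sum of two terms (5.6). The direct term then contains three powers,

$$x_{\mathbb P}^{-2\alpha_{\mathbb P}},\qquad x_{\mathbb P}^{-\alpha_{\mathbb P}-\alpha_{\mathbb R}},\qquad x_{\mathbb P}^{-2\alpha_{\mathbb R}} .$$

The middle one is the interference that TKT mention but do not fit. Equation (5.6) determines its shape and phase. A cut on $x_{\mathbb P}$ suppresses it by only half the power that suppresses the pure Reggeon.

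Interference also breaks the equality of quarks and antiquarks. Write $B_q=B_{\rm e}+B_{\rm o}$, separating the $C$-even and $C$-odd GPDs. Then $B_{\bar q}=B_{\rm e}-B_{\rm o}$, and the unpolarized GPDs give

$$S_q-S_{\bar q}=\frac{\alpha_s^2\,\bar z}{2\pi^2N_c\,\mu^2}\,\overline\sum\,{\rm Re}\,(B_{\rm e}B_{\rm o}^*).\tag{5.9}$$

This does not vanish identically. The region $w\ll s\ll1$ of (5.5) gives

$$\frac{W(\bar z)-z}{\bar z}\simeq j(j+1)\ln\frac1{\bar z}\qquad(z\to1).$$

In this limit the phases of the two amplitudes are those of their signature factors. For $1\le\alpha_{\mathbb P}<2$ and $0<\alpha_{\mathbb R}<1$,

$${\rm Re}\,\big(\eta_{\alpha_{\mathbb P}}\eta^*_{\alpha_{\mathbb R}+1}\big)=\pi^2\Big(1-\cot\frac{\pi\alpha_{\mathbb P}}2\tan\frac{\pi\alpha_{\mathbb R}}2\Big)>0 .$$

The hard DPDFs therefore violate $u=d=s=\bar u=\bar d=\bar s$ already at relative order $x_{\mathbb P}^{\alpha_{\mathbb P}-\alpha_{\mathbb R}}$.

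## 6 Conclusion

We have obtained the direct term of the diffractive quark and gluon distributions at order $\alpha_s^2$ and leading power in $1/k$, for arbitrary $x_{\mathbb P}$ and all twist-two GPDs. The known two-gluon kernels and the aligned-jet limit of exclusive dijet production are recovered as special cases.

The gluon kernel contains a flat component missing from the earlier kernels, and quark exchange produces the shape $1+(1-z)^2$. The same amplitudes fix the Pomeron–Reggeon interference and a quark–antiquark asymmetry.

The calculation is at tree level, and we have not proved that the direct term factorizes into GPDs to all orders. It also does not determine the soft input. Equations (4.14) and (4.15) can be inserted into (2.2) with any set of GPDs, without adding a parameter. Their effect on the fitted densities, and through the gluon on $F_L^D$ and diffractive charm production, remains to be established by a fit.

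## References

1. J. C. Collins, Phys. Rev. D 57 (1998) 3051.
2. A. Berera and D. E. Soper, Phys. Rev. D 53 (1996) 6162.
3. S. Taheri Monfared, A. N. Khorramian and S. Atashbar Tehrani, arXiv:1109.0912.
4. H1 Collaboration, A. Aktas et al., Eur. Phys. J. C 48 (2006) 715.
5. M. Goharipour, H. Khanpour and V. Guzey, Eur. Phys. J. C 78 (2018) 309.
6. M. Salajegheh et al., arXiv:2206.13788.
7. N. Armesto, P. R. Newman, W. Słomiński and A. M. Staśto, arXiv:2406.02227.
8. A. D. Martin, M. G. Ryskin and G. Watt, hep-ph/0504132 and hep-ph/0609273.
9. M. Wüsthoff, Phys. Rev. D 56 (1997) 4311.
10. F. Hautmann, Z. Kunszt and D. E. Soper, hep-ph/9806298 and hep-ph/9906284.
11. W. Buchmüller, T. Gehrmann and A. Hebecker, hep-ph/9808454.
12. S. Hauksson, E. Iancu, A. H. Mueller, D. N. Triantafyllopoulos and S. Y. Wei, arXiv:2402.14748.
13. Y. Hatta, B.-W. Xiao and F. Yuan, arXiv:2205.08060.
14. V. M. Braun and D. Yu. Ivanov, hep-ph/0505263.
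15. B. Lehmann-Dronke, M. Maul, S. Schaefer, E. Stein and A. Schäfer, Phys. Lett. B 457 (1999) 207.
16. Z. Pang, P. Sznajder, L. Szymanowski and J. Wagner, arXiv:2607.04482.
17. T. J. Chall, M. Łuszczak, W. Schäfer and A. Szczurek, arXiv:2603.09686; M. Bellotti, D. Boer and C. Pisano, arXiv:2607.14964.
18. M. Diehl, Phys. Rept. 388 (2003) 41.
19. A. G. Shuvaev, K. J. Golec-Biernat, A. D. Martin and M. G. Ryskin, Phys. Rev. D 60 (1999) 014015; A. D. Martin, C. Nockles, M. G. Ryskin, A. G. Shuvaev and T. Teubner, Eur. Phys. J. C 63 (2009) 57.
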